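\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Clad}{\mathfrak{C}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\sh}{\mathfrak{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Tbin}{\mathbb{T}_2}
\newcommand{\Tcont}{\mathbb{T}_2^{\mathrm{cont}}}
\newcommand{\Ald}{\Omega_{\mathrm{Ald}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\gap}{gap}
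\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\pstep}[1]{\smallskip\par\noindent\emph{#1.} }

\title[The Aldous chain: exact spectrum and arbitrary rates]
{The Aldous chain on cladograms:\\ exact spectrum and arbitrary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Aldous chain moves a random leaf of a cladogram to a random edge. Its relaxation and mixing times are
known up to constants, and L\"ohr, Mytnik and Winter constructed its diffusion limit. We determine all
eigenvalues of the chain on labelled cladograms, with their multiplicities. In the natural time scale they
are integers, indexed by horizontal strips of Young diagrams. For $N\ge14$ leaves, the relaxation time is
exactly $N(2N-5)/42$ steps.

We then let every set of leaves be removed and reinserted at its own, arbitrary rate. For all choices of rates,
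the spectral gap is attained by a sum of functions of six leaves, and the mixing time is at most $13$ times
the relaxation time. The optimal constants in the factorizations of variance and of entropy agree, up to
absolute factors, with the minimum of an explicit quadratic form in $N$ variables. The Aldous diffusion is
the limit in finite dimensional distributions whenever no leaf is slow and moves that erase almost the whole
tree are rare. It also satisfies a logarithmic Sobolev inequality.
\end{abstract}

\maketitle
\begin{quote}{\footnotesize\tableofcontents}\end{quote}

\section{Introduction}\label{S:intro}

A \emph{cladogram} on a finite set $L$ is an unrooted tree whose leaves are the elements of $L$ and whose
other vertices are unlabelled and have degree three. We write $\Clad_L$ for the set of these trees, and
$\Clad_N$ if $L=[N]:=\{1,\dots,N\}$. For $N\le3$ this set is a single point, and $\#\Clad_N=(2N-5)!!$ for
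$N\ge3$. Cladograms record the branching order in a phylogeny, and Markov chains that rearrange them
are the basis of Monte Carlo methods in phylogenetics. Throughout, $N\ge4$, and $\pi$ is the uniform
distribution on $\Clad_N$.

For $A\subseteq[N]$, the \emph{$A$-move} removes the leaves in $A$ and attaches them again one after the other,
each to a uniformly chosen edge of the current tree. The result is uniform among the cladograms with the
given restriction to $A^c$, whatever the order of insertion. Thus the transition operator $E_A$ of the
$A$-move is the conditional expectation under $\pi$ given the subcladogram spanned by $A^c$. The
\emph{Aldous chain} has the generator
\begin{equation}\label{e:gen}
  \Omega_N:=(2N-5)\sum_{i=1}^N\bigl(E_{\{i\}}-I\bigr).
\end{equation}
This is the time scale of \cite{LMW}. The discrete time chain has transition matrix
$I+\Omega_N/(N(2N-5))$.

Aldous \cite{Ald00} showed that the relaxation and mixing times of the discrete time chain are of order
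between $N^2$ and $N^3$. Both are of order $N^2$, as was proved by Schweinsberg \cite{Sch02} for the
former and recently by F\'eray and Teyssier \cite{FT26} for the latter. Aldous also conjectured a diffusion
limit. It was constructed by L\"ohr, Mytnik and Winter \cite{LMW} on algebraic measure trees, and by
Forman, Pal, Rizzolo and Winkel \cite{FPRW} on metric trees.

The present paper answers two further questions. Can the chain be solved exactly? And which of its
properties depend on the leaves being moved one at a time and at equal rates? Our starting point is the
observation in \cite{LMW} that the generator acts in a simple way on the shape spanned by a few
\emph{randomly sampled} leaves. We follow the shape spanned by \emph{given} leaves instead. This
turns the chain into a system of particles which jump between labels and are occasionally killed.

\smallskip
To state the first result, we need some notation. For partitions $\lambda$ and $\mu$, one calls
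$\lambda/\mu$ a \emph{horizontal strip} if the Young diagram of $\lambda$ arises from that of $\mu$ by
adding at most one box to each column. The \emph{content} of a box is its column index minus its row
index, and $c(\lambda/\mu)$ denotes the sum of the contents of the added boxes. Let $S^\lambda$ be the
irreducible representation of the symmetric group indexed by $\lambda$, and $d_\lambda$ its dimension.
For $m\ge4$, the group $S_m$ acts by relabelling on the space of \emph{primitive} functions
\begin{equation}\label{e:K}
  \cK_m:=\bigl\{g\colon\Clad_m\to\R:\ E_{\{k\}}g=0\text{ for all }k\in[m]\bigr\}.
\end{equation}
For a partition $\mu$ of $m\ge4$, let $n_\mu$ be the multiplicity of $S^\mu$ in $\cK_m$. Put
$n_\emptyset:=1$, and $n_\mu:=0$ if $1\le|\mu|\le3$. These numbers do not depend on $N$, and
Remark~\ref{r:mult} gives their generating function.

\begin{theorem}[The spectrum]\label{T:spec}
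The eigenvalues of\/ $-\Omega_N$ are the integers
\begin{equation}\label{e:eig}
  N(N-1)+m(m-4)-2\,c(\lambda/\mu),
\end{equation}
where $0\le m\le N$, $\lambda$ is a partition of $N$, $\mu$ is a partition of $m$ with $n_\mu>0$, and
$\lambda/\mu$ is a horizontal strip. Each pair $(\lambda,\mu)$ contributes the multiplicity
$d_\lambda n_\mu$. The spectral gap equals
\begin{equation}\label{e:gap}
  \min\{4N-4,\ 2N+15,\ 42\}.
\end{equation}
In particular, for $N\ge14$ the discrete time chain has relaxation time $N(2N-5)/42$.
\end{theorem}

Next we give up all symmetry. A \emph{family of rates} is any collection $\alpha=(\alpha_A)$ of
non-negative numbers, indexed by the sets $A\subseteq[N]$ with $r_A:=N-\#A\ge3$. Larger sets would add
nothing, because $E_Af=\pi[f]$ as soon as $r_A\le3$. The \emph{$\alpha$-chain} has the generator
\begin{equation}
  \Omega_\alpha:=\sum_A\alpha_A(E_A-I),
\end{equation}
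and is reversible with respect to $\pi$. With $\Ent f:=\pi[f\log(f/\pi[f])]$, let
\begin{equation}\label{e:consts}
  \gap(\alpha):=\inf_f\frac{\sum_A\alpha_A\,\pi[(f-E_Af)^2]}{\Var_\pi f},\qquad
  \ent(\alpha):=\inf_{f>0}\frac{\sum_A\alpha_A\,\pi[f\log(f/E_Af)]}{\Ent f},
\end{equation}
where $f$ is non-constant. The first quantity is the spectral gap. The second is the best constant in a
Shearer type inequality for the uniform cladogram. Let $\tmix(\alpha)$ be the first time at which the
total variation distance to $\pi$ is at most $1/4$ for every initial state. Finally, let $\cV_m$ be the
linear span of the functions on $\Clad_N$ which depend only on the subcladogram spanned by some set of at
most $m$ leaves.

\begin{theorem}[Six leaves determine the gap]\label{T:six}
For every $N$ and every family of rates, $\Omega_\alpha$ leaves $\cV_6$ invariant, and $\gap(\alpha)$ is
attained by a function in $\cV_6$.
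\end{theorem}

Thus an eigenvalue problem of dimension $(2N-5)!!$ reduces to one of dimension $O(N^6)$. Already for the
Aldous chain, six cannot be replaced by five.

Up to an absolute factor, the gap is given by a much smaller problem, and it governs mixing and entropy as
well. Leaf $i$ is moved at the total rate $a_i:=\sum_{A\ni i}\alpha_A$. For a probability vector $p$ on
$[N]$, put
\begin{equation}\label{e:Q}
  \cQ(p):=\sum_A\alpha_A\Bigl(\sum_{i\in A}p_i^2+\frac{p(A)^2}{r_A}\Bigr).
\end{equation}
Let $\kappa(\alpha)$ be the minimum of $\cQ$ over all probability vectors. Let $\kappa_3(\alpha)$ be the
minimum over those which vanish on the three leaves with the smallest $a_i$, where ties are broken
arbitrarily.

\begin{theorem}[Relaxation, mixing and entropy]\label{T:all}
There is an absolute constant $C$ such that, for every $N$ and every family of rates,
\begin{equation}\label{e:mix}
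  \frac{\log2}{\gap(\alpha)}\le\tmix(\alpha)\le\frac{13}{\gap(\alpha)}
\end{equation}
and
\begin{equation}\label{e:ent}
  \tfrac1{50}\,\kappa_3(\alpha)\le\ent(\alpha)\le\gap(\alpha)\le C\,\kappa_3(\alpha).
\end{equation}
\end{theorem}

The general comparison of mixing and relaxation times would lose a factor $\log\#\Clad_N\asymp N\log N$
in \eqref{e:mix}. Since no such factor occurs, no sequence of $\alpha$-chains has a cutoff. As an example,
suppose that only single leaves are moved, leaf $i$ at rate $a_i$. Then the mixing time is comparable to
the sum of the mean waiting times $1/a_i$ over all leaves but the three slowest.

Our last result identifies the diffusion limit. As in \cite{LMW}, a cladogram defines an element of the
compact space $\Tbin$ of binary algebraic measure trees, if we forget its labels and put the uniform
measure on its leaves. The \emph{Aldous diffusion} lives on the subspace $\Tcont$ of trees with
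non-atomic measure (see Section~\ref{S:diff}).

\begin{theorem}[Universality of the Aldous diffusion]\label{T:diff}
For each $N$, let $\alpha^N$ be a family of rates on $[N]$. Assume that, as $N\to\infty$,
\begin{equation}\label{e:hyp}
  \kappa(\alpha^N)\to2,\qquad \min_ia_i^N\to\infty,\qquad
  \sum_{A:\,r_A\le K}\alpha_A^N\to0\quad\text{for every }K.
\end{equation}
Start the $\alpha^N$-chain in a uniformly random relabelling of an $N$-cladogram $x_N$, where
$x_N\to x\in\Tcont$. Then, as a $\Tbin$-valued process, it converges in finite dimensional distributions
to the Aldous diffusion started in $x$.
\end{theorem}

The first condition only fixes the unit of time. Convergence in path space can fail in this generality
(Remark~\ref{r:path}). From Theorem~\ref{T:all} we also obtain a logarithmic Sobolev inequality for
the Aldous diffusion (Corollary~\ref{c:lsi}).

\smallskip\noindent{\bf Related work.}
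If the labels are erased, the Aldous chain is a down-up chain of the kind studied in \cite{BO09,Ful09,FR25}.
As noted in \cite{FT26}, that theory describes the spectrum of the unlabelled chain, which is the case
$\lambda=(N)$ of Theorem~\ref{T:spec}. It accounts for exponentially many of the $(2N-5)!!$
eigenvalues, and gives no lower bound on the gap of the labelled chain. F\'eray and Teyssier compare the
motion of the labels, heuristically, with the random-to-random card shuffle. That shuffle was diagonalized
by Dieker and Saliola \cite{DS18}, and their eigenvalues are also indexed by horizontal strips. Our argument
explains the analogy, and it yields their formula too (Remark~\ref{r:other}). The counterpart of the
filtration $(\cV_m)$ for permutations appears in \cite{RSW14}. Contents were used to compute the spectrum
of the arrangement graph, which occurs in our proof, in \cite{AB17}.

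Theorem~\ref{T:six} is an analogue for cladograms of Aldous's spectral gap conjecture for the interchange
process, proved in \cite{CLR10}, and of the version for block shuffles proposed by Caputo (see
\cite{BC24}). For the KMP chain on an arbitrary graph, a reduction of the mixing time to one particle,
with a logarithmic loss, was obtained in \cite{CL26}. For the rates \eqref{e:gen}, Theorem~\ref{T:all}
contains the results of \cite{Sch02,FT26}, and \cite{LMW} proves Theorem~\ref{T:diff} in the stronger path
space sense. We know of no earlier bounds for general rates.

Three tools are adapted from other settings. The duality of Section~\ref{S:dual} is a labelled version of
the lines of descent of population genetics \cite{EG93}. Lemma~\ref{l:neg} is a form of Arratia's
correlation inequality for coalescing random walks \cite{Arr81}. Lemma~\ref{l:ent} follows an argument of
\cite{GR22,GJLL}.

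\smallskip\noindent{\bf Outline.}
In Section~\ref{S:shapes} we compute the action of a move on sample shapes and decompose $L^2(\pi)$.
Theorems~\ref{T:spec} and~\ref{T:six} are proved in Sections~\ref{S:spec} and~\ref{S:six}.
Section~\ref{S:dual} introduces the dual process and proves \eqref{e:mix}, and Section~\ref{S:ent} proves
\eqref{e:ent}. The Aldous diffusion is treated in Section~\ref{S:diff}.

\section{Sample shapes under reinsertion}\label{S:shapes}

In this section we show that all moves preserve one orthogonal decomposition of $L^2(\pi)$, and that they
act on each summand through a matrix with non-negative entries.

Let $I_m$ be the set of $m$-tuples of distinct elements of $[N]$. When convenient, we identify a tuple with
its set of entries. If the entries of $u\in I_m$ are leaves of $\tr$, the \emph{shape}
$\sh_\tr(u)\in\Clad_m$ is the subcladogram they span, with $u_k$ renamed $k$. For
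$g\colon\Clad_m\to\R$ we write
\begin{equation}
  g_u(\tr):=g\bigl(\sh_\tr(u)\bigr).
\end{equation}
The tuple $\theta_{k,y}u$ is obtained from $u$ by replacing $u_k$ with $y$. The following identity rests on
the same edge count as the generator calculation in \cite[Section~3]{LMW}.

\begin{lemma}[One insertion]\label{l:ins}
Let $m\ge4$, $L\subseteq[N]$, $i\in[N]\setminus L$ and $\tr\in\Clad_L$. Let $\tr'$ be obtained by attaching
$i$ to a uniform edge of $\tr$. If $u\in I_m$ has $u_k=i$ and all its other entries in $L$, then for all
$g\colon\Clad_m\to\R$,
\begin{equation}\label{e:ins}
  \E\,g_u(\tr')=\frac1{\#L-\frac32}\sum_{y\in L\setminus u}g_{\theta_{k,y}u}(\tr)
     +\frac{m-\frac52}{\#L-\frac32}\,\bigl(E_{\{k\}}g\bigr)_u(\tr).
\end{equation}
The last term is well defined because $E_{\{k\}}g$ does not involve leaf $k$.
\end{lemma}

\begin{proof}
Let $e$ be one of the $2m-5$ edges of the cladogram spanned by the $m-1$ entries of $u$ in $L$. In $\tr$, it
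corresponds to a path with some subtrees hanging off. If these subtrees contain $n$ leaves, then they
and the path together have $2n+1$ edges. Attaching $i$ to any of these edges produces the shape in which $k$
is attached to $e$. The same shape is $\sh_\tr(\theta_{k,y}u)$ for each of the $n$ leaves $y$. Now sum over
$e$, and divide by the number $2\#L-3$ of edges of $\tr$.
\end{proof}

\begin{definition}[Particle matrices]\label{d:M}
Let $m\ge4$ and $r=r_A\ge3$. If $u\in I_m$ has $j$ entries in $A$, we put
\begin{equation}
  M_A(u,v):=\prod_{\ell=1}^j\frac1{r-\frac52+\ell}
\end{equation}
for those $v\in I_m$ which have all entries in $A^c$ and satisfy $v_k=u_k$ whenever $u_k\notin A$. For all
other $v$, we put $M_A(u,v):=0$.
\end{definition}

Thus $M_A=0$ if $r<m$, and otherwise
\begin{equation}\label{e:row}
  \sum_vM_A(u,v)=\prod_{\ell=1}^j\frac{r-m+\ell}{r-\frac52+\ell}\le1 .
\end{equation}
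We think of $m$ particles. Those in $A$ jump to vacant labels outside $A$, and with the remaining
probability the system is killed.

\begin{proposition}[Intertwining]\label{p:int}
For $g\in\cK_m$ and $u\in I_m$, we have $E_Ag_u=\sum_vM_A(u,v)\,g_v$.
\end{proposition}

\begin{proof}
Insert the $j$ entries of $u$ in $A$ first. The later insertions do not affect $g_u$. Apply
Lemma~\ref{l:ins} to the last of these $j$ insertions. Here $\#L=r+j-1$ and $L\setminus u=A^c\setminus u$,
and the second term in \eqref{e:ins} vanishes because $g$ is primitive. Each $\theta_{k,y}u$ has $j-1$ entries
in $A$, so the claim follows by induction on $j$.
\end{proof}

Let $\cH_0$ be the space of constant functions. For $4\le m\le N$, let $\cH_m$ be the span of the $g_u$
with $g\in\cK_m$ and $u\in I_m$. For an $m$-set $B\subseteq[N]$, the space $\cK_B:=\{g_u:g\in\cK_m\}$ is the
same for all orderings $u$ of $B$. Consider the external direct sum
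\begin{equation}\label{e:F}
  \cF_m:=\bigoplus_{\#B=m}\cK_B\;\cong\;\mathrm{Ind}_{S_m\times S_{N-m}}^{S_N}(\cK_m\otimes\mathbf 1),
\end{equation}
and write $[u,g]$ for $g_u$, regarded as an element of its summand. Let $J\colon\cF_m\to\cH_m$ be the
linear map $[u,g]\mapsto g_u$. A matrix $M$ on $I_m$ which commutes with the permutations of coordinates acts
on $\cF_m$ by $[u,g]\mapsto\sum_vM(u,v)[v,g]$. This action respects polynomials in $M$, so each of its
eigenvalues is an eigenvalue of $M$.

\begin{proposition}[Decomposition]\label{p:dec}
For $4\le m\le N$, the space $\cV_m$ is the orthogonal direct sum of $\cH_0,\cH_4,\dots,\cH_m$. Every
summand is invariant under every $E_A$. Moreover, $J\colon\cF_m\to\cH_m$ is an isomorphism of
$S_N$-representations.
\end{proposition}

\begin{proof}
The $E_{\{k\}}$ are orthogonal projections. Hence every function on $\Clad_m$ is the sum of a primitive
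function and of functions of $m-1$ leaves. This gives $\cV_m=\cV_{m-1}+\cH_m$, where $\cV_3=\cH_0$.
Invariance follows from Proposition~\ref{p:int}. The same proposition shows that $E_A$ vanishes on $\cH_m$ if
$r_A=m-1$, so $\cH_m\perp\cV_{m-1}$.

The map $J$ is onto and commutes with relabelling. To see that it is injective, consider the matrix
$G:=\sum_{\#B=m}M_{B^c}$. Its diagonal entries are $1$. Every other non-zero entry has the form
\[
  \frac{2^j}{(2m-3)(2m-1)\cdots(2m+2j-5)},\qquad j\ge1 .
\]
So $G$ is congruent to the identity modulo $2$ in the ring of rationals with odd denominator. In
particular $\det G\ne0$, and $G$ acts invertibly on $\cF_m$. By Proposition~\ref{p:int}, for
$\varphi\in\cF_m$ the component of $G\varphi$ in $\cK_B$ is $E_{B^c}J\varphi$. Thus $J\varphi=0$ implies
$G\varphi=0$, and therefore $\varphi=0$.
\end{proof}

One primitive function will be used repeatedly. A \emph{cherry} is a pair of leaves with a common neighbour,
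and a \emph{caterpillar} is a cladogram whose internal vertices form a path. A $6$-cladogram is either a
caterpillar or has three cherries. Define
\begin{equation}\label{e:gstar}
  g^*:=1\ \text{ on the caterpillars in }\Clad_6,\qquad g^*:=-6\ \text{ otherwise}.
\end{equation}
Of the seven edges of a $5$-cladogram, exactly one produces three cherries when a leaf is attached to it.
Hence $g^*\in\cK_6$, and the mean square of $g^*$ is $6$. Subcladograms of caterpillars are caterpillars, so
\begin{equation}\label{e:cat}
  g_u^*(\tr)=1\qquad\text{for every caterpillar $\tr$ and every $6$-tuple $u$ of its leaves.}
\end{equation}

\section{The spectrum of the Aldous chain}\label{S:spec}

In this section we diagonalize $\Omega_N$ on each $\cH_m$. We use two classical facts
\cite[Sections~I.5 and~I.7]{Mac95}. The sum of all transpositions acts on $S^\lambda$ as the scalar
$c(\lambda):=c(\lambda/\emptyset)$. And by Pieri's rule, inducing $S^\mu\otimes\mathbf 1$ from
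$S_m\times S_{N-m}$ to $S_N$ gives one copy of each $S^\lambda$ for which $\lambda/\mu$ is a horizontal
strip.

\begin{proof}[Proof of Theorem~\ref{T:spec}]
\pstep{Eigenvalues}
The space $\cH_0$ corresponds to $\mu=\emptyset$ and $\lambda=(N)$, for which \eqref{e:eig} is zero. Let
$m\ge4$. By Propositions~\ref{p:int} and~\ref{p:dec}, the restriction of $-\Omega_N$ to $\cH_m$ is
conjugate to the operator
\begin{equation}\label{e:arr}
  m(2N-5)-2\mathsf A\quad\text{on }\cF_m,\qquad\text{where}\quad
  \mathsf A[u,g]:=\sum_{k=1}^m\sum_{y\notin u}[\theta_{k,y}u,g].
\end{equation}
Let $\mathsf T_N$ be the sum of all transpositions of labels in $[N]$, acting on $u$. Let $\mathsf T_m$ be
the sum of all transpositions of coordinates of $u$. Equivalently, $\mathsf T_m$ applies the sum of the
transpositions in $S_m$ to $g$. A transposition of labels involves two, one or none of the entries of $u$.
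Therefore
\[
  \mathsf T_N=\mathsf T_m+\mathsf A+\binom{N-m}2 .
\]
Split $\cK_m$ into irreducible representations. By \eqref{e:F}, each copy of $S^\mu$ contributes to $\cF_m$
one copy of $S^\lambda$ for each horizontal strip $\lambda/\mu$. On this copy, $\mathsf T_m=c(\mu)$ and
$\mathsf T_N=c(\lambda)$. So the operator in \eqref{e:arr} acts there as
\[
  m(2N-5)+(N-m)(N-m-1)-2c(\lambda/\mu),
\]
which equals \eqref{e:eig}. Since $\cV_N=L^2(\pi)$, we have found all eigenvalues.

\pstep{The gap}
The boxes of a horizontal strip have distinct contents, and none of these exceeds $\mu_1+N-m-1$. So, for
given $\mu$, the value \eqref{e:eig} is smallest if all boxes are added to the first row. It then equals
\begin{equation}\label{e:min}
  m(2m-5)+2(N-m)(m-\mu_1).
\end{equation}
The space $\cK_4$ consists of the centred functions on the three $4$-cladograms, so $\cK_4\cong S^{(2,2)}$,
and \eqref{e:min} is $4N-4$. For $N=5$ we have $\cH_4\cong S^{(3,2)}\oplus S^{(2,2,1)}$, and hence
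$\dim\cK_5=15-1-10=4$. A $5$-cladogram has exactly one leaf outside its cherries, and the centred functions of
the label of this leaf form a copy of $S^{(4,1)}$. Thus $\cK_5\cong S^{(4,1)}$, and \eqref{e:min} is $2N+15$.
For $m\ge6$, \eqref{e:min} is at least $42$. Equality holds for $\mu=(6)$, which occurs because $g^*$ is
invariant under relabelling. This proves \eqref{e:gap} for $N\ge6$. For $N=4,5$, the gap and \eqref{e:gap}
both equal $4N-4$.
\end{proof}

\begin{example}
For $N=6$, the eigenvalues of $-\Omega_N$ are $0,20,27,30,35,36,39,42$, with multiplicities
$1,9,5,16,9,5,10,50$. Their sum is $3780$. This agrees with the trace, since each of the $105$ states is
left at rate $36$.
\end{example}

\begin{remark}[Multiplicities]\label{r:mult}
We use the notation of \cite{Mac95} for symmetric functions. Let $U$ be the sum over $N\ge0$ of the Frobenius
characteristics of the permutation representations on $\Clad_N$. Proposition~\ref{p:dec} says that
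$U=(\sum_\mu n_\mu s_\mu)(\sum_jh_j)$, that is,
\[
  \sum_\mu n_\mu s_\mu=U\cdot\sum_{j\ge0}(-1)^je_j .
\]
By the dissymmetry theorem for trees \cite[Section~4.1]{BLL98},
$U=1+p_1+p_1R+h_3[R]+h_2[R]-R^2$. Here $R$ is the series without constant term which solves $R=p_1+h_2[R]$.
\end{remark}

\begin{remark}[Other reinsertion chains]\label{r:other}
Suppose that a leaf is inserted according to weights of total mass $\#L+\vartheta$, and that \eqref{e:ins}
holds with $\#L+\vartheta$ in place of $\#L-\frac32$ and with any function of the other $m-1$ entries as
its second term. Let each leaf be moved to each position at a rate equal to its weight. Then every $\cV_m$ is
invariant. The space $\cV_m/\cV_{m-1}$ is a quotient of an induced representation as in \eqref{e:F}, and
the negative of the generator acts on it as $m(N-1+\vartheta)-\mathsf A$. By the proof above, all its
eigenvalues have the form
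\begin{equation}\label{e:general}
  m(m-1+\vartheta)+\binom N2-\binom m2-c(\lambda/\mu).
\end{equation}
Reversibility is not needed. For instance, Ford's rule gives weight $1-a$ to external and $a$ to internal
edges, and the count in Lemma~\ref{l:ins} gives $\vartheta=-3a$. Trees are not needed either. In a deck of
cards, a gap of the sample which contains $n$ other cards consists of $n+1$ gaps of the deck, so
$\vartheta=1$. Subtracting \eqref{e:general} from $N^2$ gives $\binom{N+1}2-\binom{m+1}2+c(\lambda/\mu)$. This
is the eigenvalue formula of \cite{DS18} for the random-to-random shuffle.
\end{remark}

\section{The spectral gap for arbitrary rates}\label{S:six}

In this section we compare the spaces $\cH_m$ with each other by means of the positivity of the matrices
$M_A$. Fix a family of rates. The matrix $\Lambda_m:=\sum_A\alpha_A(M_A-I)$ generates a killed Markov chain
on $I_m$, with survival probabilities $s_m(t,u):=\sum_ve^{t\Lambda_m}(u,v)$. Let $-\rho_m$ be the largest
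real part of an eigenvalue of $\Lambda_m$. The spectral radius of a non-negative matrix lies between its
smallest and its largest row sum. Hence
\begin{equation}\label{e:perron}
  \min_us_m(t,u)\le e^{-\rho_mt}\le\max_us_m(t,u),\qquad t\ge0 .
\end{equation}

\begin{lemma}[More particles are killed sooner]\label{l:mono}
For $5\le m\le N$, we have $\rho_m\ge\rho_{m-1}$.
\end{lemma}

\begin{proof}
For $u\in I_m$, write $u':=(u_1,\dots,u_{m-1})$. We claim that for every $\phi\ge0$ on $I_{m-1}$,
\begin{equation}\label{e:dom}
  \sum_{v\in I_m}M_A(u,v)\phi(v')\le\sum_{w\in I_{m-1}}M_A(u',w)\phi(w).
\end{equation}
If $u_m\notin A$, the left side consists of those terms on the right for which $w$ avoids $u_m$. If
$u_m\in A$, each $w$ on the right has $r-m+1$ extensions $v$. The weight of each is that of $w$ divided by
$r-\frac52+j$, and $r-\frac52+j\ge r-m+1$. This proves \eqref{e:dom}.

Now $e^{t\Lambda_m}$ is the expected product of the $M_A$ along a Poisson process of sets with rates
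$\alpha$, and this process is the same for all $m$. Iterating \eqref{e:dom} gives
$s_m(t,u)\le s_{m-1}(t,u')$. The claim follows because $t^{-1}\log\max_us_m(t,u)\to-\rho_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:six}]
Invariance is part of Proposition~\ref{p:dec}, and we may assume $N\ge6$. Let $\omega_m$ be the smallest
eigenvalue of $-\Omega_\alpha$ on $\cH_m$, so that $\gap(\alpha)=\min_{m\ge4}\omega_m$. The eigenvalues of
$\Omega_\alpha$ on $\cH_m$ are among those of $\Lambda_m$. With Lemma~\ref{l:mono}, this gives
$\omega_m\ge\rho_m\ge\rho_6$ for all $m\ge6$.

Conversely, let $\tr\in\Clad_N$ be a caterpillar. By Proposition~\ref{p:int} and \eqref{e:cat},
\begin{equation}\label{e:surv}
  s_6(t,u)=e^{t\Omega_\alpha}g_u^*(\tr).
\end{equation}
As $g_u^*\in\cH_6$, the right side is $O(e^{-\omega_6t})$ as $t\to\infty$. So \eqref{e:perron} yields
$\rho_6\ge\omega_6$. We conclude that $\omega_6=\rho_6\le\omega_m$ for all $m\ge6$.
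\end{proof}

\section{Duality and the mixing time}\label{S:dual}

In this section we keep the second term of \eqref{e:ins}, so that particles are deleted one by one. This
gives a duality for arbitrary functions, from which we derive \eqref{e:mix}.

Fix sets $A_1,\dots,A_n$. Then $W:=E_{A_1}\cdots E_{A_n}$ is the transition operator for performing the
corresponding moves in this order.

\begin{definition}[The ancestral sample]\label{d:anc}
Let $m\ge3$ and $u\in I_m$. A state consists of a set $\Delta\subseteq[m]$ of \emph{de\-le\-ted} coordinates and
of distinct \emph{positions} $V=(V_k)_{k\notin\Delta}$ in $[N]$. Start with $\Delta=\emptyset$ and $V=u$, and
treat the sets in the order $A_n,\dots,A_1$. For each set, fix an order in which its leaves are inserted,
which may depend on the current state, and go through these insertions backwards.

Consider the insertion of $i$ into a cladogram on $L$. Nothing happens if $i$ is not a position, or if only
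three coordinates remain. Otherwise $i=V_k$ for some $k$. Then $V_k$ jumps to each vacant $y\in L$ with
probability $1/(\#L-\frac32)$. With the remaining probability $(m-\#\Delta-\frac52)/(\#L-\frac32)$, the
coordinate $k$ is deleted. The final state $(\Delta,V)$ is the \emph{ancestral sample} of $u$.
\end{definition}

\begin{proposition}[Duality]\label{p:dual}
For all $g\colon\Clad_m\to\R$ and $\tr\in\Clad_N$,
\begin{equation}\label{e:dual}
  Wg_u(\tr)=\E\bigl[(E_\Delta g)_V(\tr)\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Regard $E_\Delta g$ as a function on $\Clad_{[m]\setminus\Delta}$. By the tower property, its average over
the location of leaf $k$ in such a cladogram is $E_{\Delta\cup\{k\}}g$. Hence, by Lemma~\ref{l:ins}, one step
of Definition~\ref{d:anc} computes the average of $(E_\Delta g)_V$ over one insertion. In the two cases where
nothing happens, this function is not affected by the insertion. The claim follows by induction.
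\end{proof}

Take $m=N$ and $u=(1,\dots,N)$, and let $Y:=N-\#\Delta$ be the number of remaining coordinates. Then
\eqref{e:dual} says that $W(\tr,\cdot)$ is a mixture, over $(\Delta,V)$, of the laws $\pi$ conditioned on
the restriction to $\Delta^c$ being $\sh_\tr(V)$. Such a law has the density
\begin{equation}\label{e:dens}
  \tr'\mapsto\#\Clad_Y\cdot\mathbf 1\bigl\{\tr'|_{\Delta^c}=\sh_\tr(V)\bigr\}
\end{equation}
with respect to $\pi$. If $A_1,\dots,A_n$ are the moves of the $\alpha$-chain up to time $t$, we write $Y_t$
for $Y$. The next lemma controls the ancestral sample of all $N$ leaves without any factor depending on $N$.

\begin{lemma}[Few coordinates remain]\label{l:down}
For all $t\ge0$, we have $\P(Y_t\ge6)\le136\,e^{-\gap(\alpha)t}$.
\end{lemma}

\begin{proof}
We may assume $N\ge6$. Let $b\in I_6$, and apply \eqref{e:dual} to the function $g_b^*$ on $\Clad_N$ and a
caterpillar $\tr$. Since $\sh_\tr(V)$ is a caterpillar, \eqref{e:surv}, Proposition~\ref{p:int} and
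\eqref{e:cat} give
\[
  s_6(t,b)=\E\Bigl[\sum_vM_\Delta(b,v)\Bigr].
\]
The row sum is non-negative. If $r_\Delta=Y_t\ge6$, then by \eqref{e:row} it is at least
\begin{equation}\label{e:136}
  \prod_{\ell=1}^6\frac\ell{\ell+\frac72}>\frac1{136}.
\end{equation}
Thus $\P(Y_t\ge6)\le136\,s_6(t,b)$ for \emph{every} $b$. We take the minimum over $b$, and use
\eqref{e:perron} together with $\rho_6=\omega_6\ge\gap(\alpha)$.
\end{proof}

\begin{proof}[Proof of \eqref{e:mix} in Theorem~\ref{T:all}]
Let $d(t)$ be the maximal total variation distance to $\pi$ at time $t$. The lower bound follows from the
standard inequality $d(t)\ge\frac12e^{-\gap(\alpha)t}$, which is obtained by testing with an eigenfunction.

For the upper bound, represent the law at time $t$ as a mixture of the densities \eqref{e:dens}. If
$Y_t\le5$, the density has variance at most $\#\Clad_5-1=14$ under $\pi$. After a further time $t$, its total
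variation distance to $\pi$ is therefore at most $\frac12\sqrt{14}\,e^{-\gap(\alpha)t}$. With
Lemma~\ref{l:down}, we obtain
\[
  d(2t)\le138\,e^{-\gap(\alpha)t}.
\]
It remains to note that $2\log(4\cdot138)<13$.
\end{proof}

\section{Entropy and the variational formula}\label{S:ent}

In this section we prove \eqref{e:ent}. We label the leaves so that $N-2$, $N-1$ and $N$ are the three
slowest, and put $D:=[N-3]$. The letter $C$ denotes absolute constants, and $\langle\cdot,\cdot\rangle$ is the
scalar product of $L^2(\pi)$.

\begin{proposition}[A slow function]\label{p:test}
We have $\gap(\alpha)\le C\kappa_3(\alpha)$.
\end{proposition}

\begin{proof}
Let $p$ be a probability vector on $D$ with $\cQ(p)=\kappa_3(\alpha)$. Suppose first that $p_i\ge1/30$ for
some $i$. Then $a_i\le900\,\cQ(p)$. A non-constant function of the leaves $i,N-2,N-1,N$ is fixed by $E_A$ unless
$A$ contains one of them. Hence $\gap(\alpha)\le4a_i\le3600\,\cQ(p)$.

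Now suppose that $\max_ip_i<1/30$. The weights $p_u:=p_{u_1}\cdots p_{u_6}$, $u\in I_6$, then have sum at
least $1-\binom62/30=1/2$. Consider the centred function $f:=\sum_{u\in I_6}p_ug_u^*$. By
Proposition~\ref{p:int}, the invariance of $g^*$ under relabelling, and \eqref{e:136},
\[
  \langle g_u^*,g_v^*\rangle=\langle E_{v^c}g_u^*,g_v^*\rangle=6\sum_wM_{v^c}(u,w)\ge\tfrac6{136}.
\]
So $\Var_\pi f\ge1/100$.

Fix $A$, write $r=r_A$, and let $\Gamma(u,v):=\langle(I-E_A)g_u^*,g_v^*\rangle$. Then $|\Gamma(u,v)|\le6$, and
$\Gamma(u,v)=0$ unless both $u$ and $v$ meet $A$. The pairs $(u,v)$ with a common entry in $A$ have total
weight at most $36\sum_{i\in A}p_i^2$. The other pairs in which both tuples meet $A$ have total weight at most
$36\,p(A)^2$. For such a pair, let $A':=A\setminus v$. Since $E_{A'}g_v^*=g_v^*$,
\[
  \Gamma(u,v)=\sum_w\bigl(M_{A'}(u,w)-M_A(u,w)\bigr)\langle g_w^*,g_v^*\rangle .
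\]
The tuple $u$ has the same $j\le6$ entries in $A'$ as in $A$, and $r\le r_{A'}\le r+6$. Thus, on the support
of $M_A(u,\cdot)$, the ratio $M_{A'}(u,\cdot)/M_A(u,\cdot)$ lies in $[1-C/r,1]$. Off this support,
$M_{A'}(u,\cdot)$ has at most $Cr^{j-1}$ non-zero entries, each at most $Cr^{-j}$. Therefore
$|\Gamma(u,v)|\le C/r$. Altogether,
\[
  \pi\bigl[(f-E_Af)^2\bigr]=\sum_{u,v}p_up_v\Gamma(u,v)\le C\Bigl(\sum_{i\in A}p_i^2+\frac{p(A)^2}{r}\Bigr).
\]
Multiplying by $\alpha_A$ and summing over $A$ proves the claim.
\end{proof}

For the lower bound, we freeze the three slowest leaves. Let $\alpha^\circ$ be the family of rates in which
each $A$-move is replaced by the $(A\cap D)$-move. Write
\[
  \Ent_Af:=\pi[f\log(f/E_Af)]=\Ent f-\Ent E_Af .
\]
By Jensen's inequality, this is increasing in $A$. Hence
\begin{equation}\label{e:freeze}
  \ent(\alpha)\ge\ent(\alpha^\circ).
\end{equation}
Consider the ancestral sample of $(1,\dots,N)$ for sets $A_1,\dots,A_n\subseteq D$, where the leaves of each
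set are inserted in increasing order. The last three coordinates are never moved or deleted. Let $Z:=Y-3$ be
the number of the other remaining coordinates. We write $Z_t$ if the sets are the moves of the
$\alpha^\circ$-chain up to time $t$.

\begin{lemma}[Extinction]\label{l:ext}
For all $t\ge0$, we have $\P(Z_t\ge1)\le\frac52\exp\bigl(-\frac25\kappa_3(\alpha)\,t\bigr)$.
\end{lemma}

\begin{proof}
For $A\subseteq D$, restrict $M_A$ to the tuples $(i,N-2,N-1,N)$, which we identify with $i\in D$. This gives
a matrix $M_A^\circ$ on $D$. It fixes $i\notin A$, and it sends $i\in A$ to each of the $r_A-3$ points of
$D\setminus A$ with probability $1/(r_A-\frac32)$. Let $\Lambda^\circ:=\sum_A\alpha_A^\circ(M_A^\circ-I)$, and
define $s^\circ(t,i)$ and $\rho^\circ$ as in Section~\ref{S:six}.

Let $g\in\cK_4$ be $1$ if $\{2,3\}$ is a cherry and $-\frac12$ otherwise. Let $\tr\in\Clad_N$ have the cherry
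$\{N-2,N-1\}$. Then $g_{(i,N-2,N-1,N)}(\tr)=1$ for all $i\in D$. With this in place of \eqref{e:cat}, the
proof of Lemma~\ref{l:down} gives $s^\circ(t,i)=\E[\sum_yM^\circ_\Delta(i,y)]$. The row sum is $1$ or
$Z_t/(Z_t+\frac32)$, so it is at least $\frac25$ if $Z_t\ge1$. Taking the minimum over $i$, we get
$\P(Z_t\ge1)\le\frac52e^{-\rho^\circ t}$.

By the Perron--Frobenius theorem, there is a probability vector $p$ on $D$ with
$p\Lambda^\circ=-\rho^\circ p$. We have
\[
  p\,(I-M_A^\circ)=p\,\mathbf 1_A-\frac{p(A)}{r_A-\frac32}\,\mathbf 1_{D\setminus A}.
\]
The Euclidean scalar product of this vector with $p+\frac23\mathbf 1_D$ is
$\sum_{i\in A}p_i^2+p(A)^2/(r_A-\frac32)$. Hence
\[
  \rho^\circ\Bigl(\sum_ip_i^2+\tfrac23\Bigr)
  =\sum_A\alpha_A\Bigl(\sum_{i\in A}p_i^2+\frac{p(A)^2}{r_{A\cap D}-\frac32}\Bigr)\ge\tfrac23\,\cQ(p),
\]
because $r_{A\cap D}-\frac32\le r_A+\frac32\le\frac32r_A$. It follows that
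$\rho^\circ\ge\frac25\kappa_3(\alpha)$.
\end{proof}

The density \eqref{e:dens} grows factorially in $Z$. For a fixed sequence of moves, this growth is
compensated by the tail of $Z$.

\begin{lemma}[Negative correlation]\label{l:neg}
For deterministic $A_1,\dots,A_n\subseteq D$ and all $k\ge0$, we have $\E\binom Zk\le(\E Z)^k/k!$.
\end{lemma}

\begin{proof}
With the insertion of $i$ into a cladogram on $L$, associate a random map $\psi$ of $D\cup\{\partial\}$ into
itself. It fixes all points except $i$. It sends $i$ to each of the $\#L-3$ points of $L\cap D$ with
probability $1/(\#L-\frac32)$, and otherwise to $\partial$. By Definition~\ref{d:anc}, this insertion changes
the set $S\subseteq D$ of positions into a set distributed as $\psi(S)\setminus\{\partial\}$. Let
$\psi_1,\dots,\psi_h$ be independent maps of this kind for all insertions, in chronological order. Then $Z$ is
distributed as the number of $y\in D$ for which the event
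\[
  G_y:=\bigl\{\psi_h^{-1}\cdots\psi_1^{-1}\{y\}\ne\emptyset\bigr\}
\]
occurs.

Let $\xi_1,\dots,\xi_k\subseteq D$ be disjoint, and let $F\ge0$ be an increasing function on the subsets of
$D$. For a map $\psi$ as above, $\psi^{-1}\xi_\ell$ consists of $\xi_\ell\setminus\{i\}$, together with $i$ if
$\psi(i)\in\xi_\ell$. So $F(\psi^{-1}\xi_\ell)=x_\ell+x'_\ell\mathbf 1\{\psi(i)\in\xi_\ell\}$ with constants
$x_\ell,x'_\ell\ge0$. The $k$ events appearing here are disjoint. Expanding the products therefore gives
\[
  \E\prod_{\ell=1}^kF(\psi^{-1}\xi_\ell)\le\prod_{\ell=1}^k\E F(\psi^{-1}\xi_\ell).
\]
Preimages of disjoint sets are disjoint, and $\xi\mapsto\E F(\psi^{-1}\xi)$ is again non-negative and
increasing. We can thus apply this inequality to $\psi_h,\dots,\psi_1$ in turn, starting with
$F(\xi)=\mathbf 1\{\xi\ne\emptyset\}$. It follows that
$\P(G_{y_1}\cap\dots\cap G_{y_k})\le\prod_\ell\P(G_{y_\ell})$ for distinct $y_1,\dots,y_k$. Summing over the
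$k$-subsets of $D$ completes the proof.
\end{proof}

\begin{lemma}[From uniform mixing to entropy]\label{l:ent}
If $W=E_{A_1}\cdots E_{A_n}$ satisfies $|W(\tr,\tr')/\pi(\tr')-1|\le\frac14$ for all $\tr,\tr'$, then
$\Ent f\le2\sum_{\ell=1}^n\Ent_{A_\ell}f$ for all $f>0$.
\end{lemma}

\begin{proof}
Let $\pi[f]=1$, and write $H(f\,|\,h):=\pi[f\log(f/h)]$. Conditional expectations decrease relative entropy,
so for every positive density $h$,
\[
  H(f\,|\,E_Ah)=\Ent_Af+H(E_Af\,|\,E_Ah)\le\Ent_Af+H(f\,|\,h).
\]
By iteration, $H(f\,|\,Wf)\le\sum_\ell\Ent_{A_\ell}f$. The assumption gives
$\|Wf-1\|_\infty\le\frac14\|f-1\|_1$. With Pinsker's inequality, we obtain
\[
  \Ent f-H(f\,|\,Wf)=\pi[f\log Wf]\le\pi[(f-1)(Wf-1)]\le\tfrac14\|f-1\|_1^2\le\tfrac12\Ent f .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{e:ent} in Theorem~\ref{T:all}]
Inserting $1+\varepsilon f$ into the definition of $\ent(\alpha)$ and letting $\varepsilon\to0$ shows that
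$\ent(\alpha)\le\gap(\alpha)$. In view of Proposition~\ref{p:test}, only the first inequality remains, and we
may assume $\kappa_3(\alpha)>0$.

Let $A_1,\dots,A_n$ be the moves of the $\alpha^\circ$-chain up to time $t:=25/(2\kappa_3(\alpha))$. Call this
sequence \emph{good} if the conditional probability of $Z_t\ge1$, given the sequence, is at most $1/20$. By
Lemma~\ref{l:ext} and Markov's inequality, it is good with probability at least $1-50e^{-5}>\frac12$.

Fix a good sequence, and let $z:=\E Z$. Lemma~\ref{l:neg} gives $\E Z^2\le z+z^2$. So $\P(Z\ge1)\ge z/(1+z)$ by
the Cauchy--Schwarz inequality, and hence $z\le1/19$. We have $\#\Clad_{Z+3}=(2Z+1)!!$ and
$\P(Z=k)\le\E\binom Zk$. Thus \eqref{e:dens} and Lemma~\ref{l:neg} yield
\[
  \frac{19}{20}\le\P(Z=0)\le\frac{W(\tr,\tr')}{\pi(\tr')}
  \le\sum_{k\ge0}(2k+1)!!\,\frac{z^k}{k!}=(1-2z)^{-3/2}<\frac54 .
\]
So Lemma~\ref{l:ent} applies to every good sequence. Averaging over the sequence, we find
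\[
  \tfrac12\Ent f\le2\,\E\sum_{\ell=1}^n\Ent_{A_\ell}f=2t\sum_A\alpha_A^\circ\Ent_Af .
\]
Therefore $\ent(\alpha^\circ)\ge1/(4t)=\kappa_3(\alpha)/50$, and \eqref{e:freeze} finishes the proof.
\end{proof}

\section{Convergence to the Aldous diffusion}\label{S:diff}

In this section we prove Theorem~\ref{T:diff}. For $g\colon\Clad_m\to\R$ and $x\in\Tbin$, sample $m$ points
independently from the measure of $x$. Let $\Phi^g(x)$ be the expectation of $g$ at their shape, where the value
zero is used if two of the points coincide. We need the following results from
\cite[Theorem~1, Sections~2 and~3]{LMW}.
\begin{itemize}
\item The space $\Tbin$ is compact and metrizable. The sample shape probabilities, including those for
  samples with coinciding points, are continuous and span a dense subalgebra of $\mathcal C(\Tbin)$.
\item The Aldous diffusion is a Feller process on $\Tcont$ and solves the martingale problem for
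  $\Ald\Phi^g:=\Phi^{\Omega_mg}$. Its invariant law is that of the algebraic measure Brownian CRT, under which
  the sample shapes are uniform.
\item For each $g$, we have $\Omega_N\Phi^g-\Ald\Phi^g\to0$ uniformly on $\Clad_N$.
\end{itemize}
On an $N$-cladogram, sample points coincide with probability $O(1/N)$. So, to prove convergence in law of
$N$-cladograms to a $\Tcont$-valued limit, it suffices to test with the functions $\Phi^g$.

Let $(\Delta_t^\infty)_{t\ge0}$ be the Markov chain on the subsets of $[m]$ which starts in $\emptyset$ and
which, while $m'\ge4$ coordinates lie outside the set, adds each of them at rate $2m'-5$. By \eqref{e:gen}, we have
$\Ald\Phi^g=(2m-5)\sum_k(\Phi^{E_{\{k\}}g}-\Phi^g)$. On $\Tcont$, the function $\Phi^{E_{\{k\}}g}$ is of the
same form with $m-1$ sample points. Solving the resulting finite system of linear differential equations shows
that the semigroup $(P_t)$ of the Aldous diffusion satisfies
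\begin{equation}\label{e:semi}
  P_t\Phi^g=\Phi^{g_t},\qquad g_t:=\E\bigl[E_{\Delta_t^\infty}g\bigr].
\end{equation}
Let $\Delta_t$ be the set of deleted coordinates in the ancestral sample for the moves of the $\alpha^N$-chain up
to time $t$. In Definition~\ref{d:anc}, we now let the current positions in a set be inserted before its other
leaves.

\begin{proposition}[Convergence of the deletions]\label{p:del}
Assume \eqref{e:hyp}, and fix $m\ge3$ and $t\ge0$. Then the law of $\Delta_t$ converges to that of
$\Delta_t^\infty$, uniformly in the initial positions $u\in I_m$.
\end{proposition}

\begin{proof}
We drop the index $N$, and write $\kappa=\kappa(\alpha)$ and $b(i):=\sum_{A\ni i}\alpha_A/r_A$.

\pstep{Step 1: a corrector}
Consider the random walk on $[N]$ which, for each $A$, jumps at rate $\alpha_A$ from any point of $A$ to a
uniform point of $A^c$. Let $p$ be a stationary law of this walk, so that
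$a_ip_i=\sum_{A\not\ni i}\alpha_Ap(A)/r_A$. Then the left side of
\begin{equation}\label{e:corr}
  a_ip_i+\sum_{A\ni i}\alpha_A\frac{p(A)}{r_A}=\kappa
\end{equation}
does not depend on $i$. It equals $\frac12\partial_i\cQ(p)$. As $\cQ$ is convex and homogeneous of degree two,
$p$ minimizes $\cQ$ among probability vectors, and the common value is $\cQ(p)=\kappa$. This proves
\eqref{e:corr}. In particular, $\|p\|_\infty\le\kappa/\min_ia_i\to0$.

\pstep{Step 2: the rates}
Reading the Poisson process of moves backwards makes the ancestral sample a Markov chain in continuous time.
Let $m\ge4$, and let $\tau$ be the time of the first deletion. For positions $v\in I_m$, we write
$\mathrm{err}(v)$ for any term bounded by $o(1)\,(1+\sum_kb(v_k))$, uniformly in $v$. By the last condition
in \eqref{e:hyp} and Step~1,
\[
  \sum_{A:\,A\cap v\ne\emptyset}\alpha_A\bigl(r_A^{-2}+\|p\|_\infty r_A^{-1}\bigr)=\mathrm{err}(v).
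\]
Consider one $A$-move, write $r=r_A$, and let the implied constants depend on $m$. At most $m$ insertions affect
the sample, and $r\le\#L<r+m$ in each of them. Two or more coordinates are deleted with probability $O(r^{-2})$.
If $v_k\in A$, then $k$ is the only deleted coordinate with probability $(m-\frac52)/r+O(r^{-2})$. Hence
multiple deletions have rate $\mathrm{err}(v)$, and the deletion of $k$ alone has rate
\begin{equation}\label{e:rate}
  (m-\tfrac52)\,b(v_k)+\mathrm{err}(v).
\end{equation}
Let $\phi_k(v):=p_{v_k}$, and set $\phi_k:=0$ once a deletion has occurred. If $v_k\in A$, the mean of $\phi_k$
after the move is $(1-p(A))/r+O(r^{-2}+\|p\|_\infty r^{-1})$. If $A$ meets $v$ but $v_k\notin A$, it is
$p_{v_k}+O(\|p\|_\infty r^{-1})$. So, by \eqref{e:corr}, the generator of the ancestral sample maps $\phi_k$ to
\begin{equation}\label{e:drift}
  \sum_{A\ni v_k}\alpha_A\Bigl(\frac{1-p(A)}{r_A}-p_{v_k}\Bigr)+\mathrm{err}(v)=b(v_k)-\kappa+\mathrm{err}(v).
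\end{equation}

\pstep{Step 3: the first deletion}
Fix $\beta>0$, and put
\[
  T:=\E\int_0^\tau e^{-\beta s}\,\mathrm ds,\qquad
  B_k:=\E\int_0^\tau e^{-\beta s}\,b(V_k(s))\,\mathrm ds .
\]
By \eqref{e:rate},
\[
  h_k:=\E\bigl[e^{-\beta\tau};\ k\text{ alone is deleted at time }\tau\bigr]
  =(m-\tfrac52)B_k+o(1)\Bigl(1+\sum_\ell B_\ell\Bigr).
\]
Since $\sum_kh_k\le1$, the $B_k$ are bounded, and so all error terms integrate to $o(1)$. Dynkin's formula for
$e^{-\beta s}\phi_k$, together with \eqref{e:drift} and $\|\phi_k\|_\infty\to0$, gives $B_k=\kappa T+o(1)$. Thus
$h_k=(2m-5)T+o(1)$. On the other hand, $1-\beta T=\E e^{-\beta\tau}=\sum_kh_k+o(1)$. It follows that
\[
  h_k\longrightarrow\frac{2m-5}{\beta+m(2m-5)},
\]
uniformly in the initial positions. In the limit, $\tau$ is therefore exponential with rate $m(2m-5)$, and a
single, uniformly chosen coordinate is deleted, independently of $\tau$. The claim follows from the strong Markov
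property by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diff}]
Let $X^N$ be the $\alpha^N$-chain, and let $g\colon\Clad_m\to\R$ with $m\ge3$. We say that functions $F_N$ on
$\Clad_N$ \emph{represent} $g$ if
\[
  F_N(\tr)=\E\bigl[G_V(\tr)\bigr]+o(1)\quad\text{uniformly in }\tr,
\]
for random pairs $(G,V)$, depending on $N$, such that $V\in I_m$, the functions $G\colon\Clad_m\to\R$ are
uniformly bounded, and $\E G\to g$. For example, $\Phi^g$ represents $g$. Suppose that $F_N$ represents $g$. We
make three observations.

First, $e^{t\Omega_{\alpha^N}}F_N$ represents the function $g_t$ of \eqref{e:semi}. To see this, apply
Proposition~\ref{p:dual} conditionally on $(G,V)$, and give the deleted coordinates arbitrary vacant
positions. The new random function is $E_{\Delta_t}G$. Its mean tends to $g_t$ by the uniformity in
Proposition~\ref{p:del}.

Second, let $h\colon\Clad_{m'}\to\R$. Define $g\otimes h$ on $\Clad_{m+m'}$ as the product of $g$ at the first
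$m$ leaves and $h$ at the last $m'$ leaves. Then $F_N\Phi^h$ represents $g\otimes h$, as we see by appending
to $V$ a uniform $m'$-tuple of distinct labels outside $V$. On $\Tcont$, we have
$\Phi^{g\otimes h}=\Phi^g\Phi^h$.

Third, the labelling of $X_0^N$ is uniform. So $\E F_N(X_0^N)=\Phi^g(x_N)+o(1)$, which tends to $\Phi^g(x)$.

Now let $0\le t_1<\dots<t_k$, and let $g^1,\dots,g^k$ be functions on spaces of cladograms. We use the Markov
property and the first two observations alternately, from time $t_k$ back to time $0$, and then the third
observation. By \eqref{e:semi}, this shows that $\E\prod_\ell\Phi^{g^\ell}(X_{t_\ell}^N)$ converges to the same
expression for the Aldous diffusion started in $x$.
\end{proof}

\begin{remark}[Path space]\label{r:path}
Condition \eqref{e:hyp} does not imply tightness in path space. Let half of the leaves be moved singly at rate
$N$. Let the others be moved singly, and so fast that with high probability they visit all their configurations
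between two moves of the first half. Then \eqref{e:hyp} holds. But within any fixed time interval, the fast
leaves form a single subtree of every possible shape.
\end{remark}

We conclude by passing to the limit in the entropy inequality.

\begin{corollary}[Logarithmic Sobolev inequality]\label{c:lsi}
For all $N$ and all $f>0$ on $\Clad_N$, we have $\Ent f\le25\,\pi[(-\Omega_Nf)\log f]$. If $\Phi$ is a linear
combination of functions $\Phi^g$ which is strictly positive on $\Tcont$, then
\[
  \Ent_{\mathrm{CRT}}\Phi\le25\,\E_{\mathrm{CRT}}\bigl[(-\Ald\Phi)\log\Phi\bigr].
\]
\end{corollary}

\begin{proof}
For the rates in \eqref{e:gen}, we have $\kappa_3\ge(2N-5)/(N-3)\ge2$, so Theorem~\ref{T:all} gives
$\ent\ge1/25$. By Jensen's inequality, $\Ent_Af\le\pi[(f-E_Af)\log f]$. This proves the first claim.

All limit points of $N$-cladograms, as $N\to\infty$, lie in $\Tcont$. By compactness, $\Phi$ is therefore bounded
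away from zero on $\Clad_N$, uniformly for large $N$. The uniform $N$-cladogram converges in law to the algebraic
measure Brownian CRT, because its sample shapes are uniform. The second claim now follows from the first and the
uniform convergence of the generators.
\end{proof}

\end{document}
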